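\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\frakT}{\mathfrak T}
\newcommand{\D}{\mathrm D}
\newcommand{\hD}{\widehat{\mathrm D}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\hA}{\widehat{\mathsf A}}
\newcommand{\hN}{\widehat{\mathsf N}}
\newcommand{\hF}{\widehat{\mathsf F}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
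\newcommand{\sU}{\mathsf U}
\newcommand{\LL}{\mathscr L}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\br}{{\bm r}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bg}{{\bm g}}
\newcommand{\bj}{{\bm j}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bH}{{\bm H}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}

\title{A Short Proof of Shape Holomorphy of the Maxwell\\
Electric Field Integral Equation on Lipschitz Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Henr\'iquez: the operator of the
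Maxwell electric field integral equation (EFIE), transported to a
reference Lipschitz boundary, is holomorphic in the bi-Lipschitz
deformation. The domain of holomorphy is independent of the wavenumber
$\kappa$. Within complex distance $\delta$ of the admissible
deformations, the operator norm is at most
$C(1+\kappa)^2e^{C\kappa\delta}$ for $\kappa\geq\kappa_0>0$.

No earlier holomorphy result for integral operators is used. At
wavenumbers with positive imaginary part, the transported Newton
potential is holomorphic by the Lax--Milgram lemma. A three-term identity
for the Helmholtz kernel carries this to real wavenumbers and supplies the
bound at the same time. The transported EFIE operator is the sum of four
copies of this potential, each composed with maps that are constant or
linear in the deformation. The argument also removes the hypothesis that
the deformations extend to a common hold-all domain.
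\end{abstract}

\section{Introduction}

This work concerns the electric field integral equation (EFIE), which
describes the current that a time-harmonic wave induces on a perfect
conductor in $\IR^3$. The conductor is the image of a fixed Lipschitz
domain under a bi-Lipschitz map $\br$. Once the EFIE operator is pulled
back to the reference boundary, it becomes a function of $\br$ with values
in a fixed space of operators. \emph{Shape holomorphy} means that this
function continues holomorphically to complex-valued $\br$.

Such a continuation is the hypothesis under which sparse polynomial
approximation converges at rates independent of the number of geometric
parameters \cite{CCS15}. For wave problems, one also needs to know how the
domain of the continuation and its norm vary with the wavenumber $\kappa$.

\subsection{Previous Work}

For Maxwell fields, shape holomorphy was proved in \cite{JSZ17} by means of
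the curl-conforming pullback. For boundary integral operators, it was
obtained on planar curves in \cite{HS21}, and on Lipschitz surfaces in an
$L^2$ setting in \cite{DH24}. The EFIE on $\mathscr C^{1,1}$ surfaces is
treated in \cite{EJ26,HenC11}. Escapil-Inchausp\'e and Jerez-Hanckes
\cite{EJ26} observe that the Piola transformation cancels the surface
Jacobians in the EFIE. They obtain the Laplace part of the deformed single
layer from a complex-coefficient elliptic problem in $\IR^3$, and identify
its kernel by analytic continuation.

The theorem on Lipschitz surfaces is the main result of Henr\'iquez
\cite{Hen26}. Its proof transports $H^{-1/2}$ through Riesz maps. It uses
the holomorphy and inf-sup stability of a deformed Slobodeckij pairing,
and solves variational problems in that pairing to continue the intrinsic
injection and the surface divergence. It then invokes the
frequency-explicit holomorphy of the Helmholtz single layer, due to
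Henr\'iquez, D\"olz, and Pinto \cite[Theorem~3.7]{HDP26}. That result is
proved through volume potentials and traces. It builds in turn on a
companion work for the Laplacian, whose results are quoted in
\cite{HDP26,Hen26}.

\subsection{Contributions}

We prove the main theorem of \cite{Hen26}, with its wavenumber-explicit
bound and without its hold-all assumption (Theorem~\ref{thm:main}). The
key step is an identity for the kernel
$G^{(k)}(\x)=e^{\imath k|\x|}/(4\pi|\x|)$, namely
\begin{equation}\label{eq:key}
 G^{(\kappa)}(\x)
 =2\cosh(\sigma|\x|)\,G^{(\kappa+\imath\sigma)}(\x)
 -G^{(\kappa+2\imath\sigma)}(\x),\qquad\sigma>0.
\end{equation}
It is just $1=2\cosh(t)e^{-t}-e^{-2t}$ with $t=\sigma|\x|$. The two kernels
on the right belong to coercive problems, and coercivity survives complex
deformations of size $\delta$ once $\sigma$ is of order $1+\kappa\delta$.
Since $\cosh$ is even, $\cosh(\sigma|\br(\x)-\br(\y)|)$ is an entire
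function of $\br$, and multiplying a kernel by it costs at most a factor
$e^{C\sigma}$. This yields the continuation, the independence of its domain
from $\kappa$, and the factor $e^{C\kappa\delta}$ in a single step. No
estimate for a complexified singular kernel is needed, and no
frequency-explicit estimate at real wavenumbers is assumed.

A second simplification is to regard currents and charges as functionals
on $H^1$ of the reference domain. The transported current is then linear in
$\br$, and the transported charge does not depend on $\br$. Riesz maps,
surface Jacobians, and deformed pairings never appear.

We have not seen \eqref{eq:key} used in this way before. The other
ingredients have known sources. The Piola maps of
Subsection~\ref{sec:piola}, their duality, and the product rule
\eqref{eq:product} are used in \cite{Hen26}; we include the short proofs.
Writing the single layer through the Newton potential goes back to Costabel
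\cite{Cos88}, and is also the route taken in \cite{EJ26,HDP26}.
Lemma~\ref{lem:damped} combines the ambient elliptic problem of \cite{EJ26}
with the coercivity estimate of Bamberger and Ha Duong \cite{BH86}.
Multiplying a kernel by increments of a Lipschitz function through
commutators is familiar from Calder\'on \cite{Cal65}, although here only
the triangle inequality is needed to bound them.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the trace spaces, the deformations, and the
Piola maps. Section~\ref{sec:newton} proves holomorphy of the transported
Newton potential. Section~\ref{sec:main} deduces the main theorem, and
Section~\ref{sec:conclusion} closes with two remarks.

\subsection{Notation}

Function spaces are complex. Dot products and the pairings
$\dual{\cdot}{\cdot}$ are bilinear, and a prime denotes a dual space or a
transpose. We write $\LL(E,F)$ for the bounded linear operators from $E$ to
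$F$. Holomorphic means complex Fr\'echet differentiable; this property is
preserved by products, inversion, and locally uniform limits. For the
reference domain $\hD$, we abbreviate
\[
 H\coloneqq H^1(\hD),\qquad W\coloneqq W^{1,\infty}(\hD;\IC^3),\qquad
 \norm{\br}_W\coloneqq\norm{\br}_{L^\infty}+\norm{D\br}_{L^\infty}.
\]
The components of $\br$ are $r_1,r_2,r_3$, and $B(\bs,\rho)$ is the open
ball in $W$. The letter $C$ denotes constants depending only on $\hD$ and on
the set $\frakT$ of admissible deformations.

\section{Preliminaries}\label{sec:prelim}

This section collects the classical facts that we use.
Subsection~\ref{sec:traces} concerns traces,
Subsection~\ref{sec:geometry} the deformations, and
Subsection~\ref{sec:piola} the pullbacks.

\subsection{Maxwell Domain and Trace Spaces}\label{sec:traces}

Let $\D\subset\IR^3$ be a bounded Lipschitz domain with boundary $\Gamma$,
outward normal $\bn$, and Dirichlet trace $\gamma$. Set
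\[
 X(\Gamma)\coloneqq\bH^{-1/2}(\div_\Gamma,\Gamma),\qquad
 Y(\Gamma)\coloneqq\bH^{-1/2}(\curl_\Gamma,\Gamma).
\]
By \cite{BCS02}, the traces $\gamma_\times\bu=\bn\times\bu$ and
$\gamma_\top\bu=\bn\times(\bu\times\bn)$ extend to bounded surjections from
$\bH(\curl,\D)$ onto $X(\Gamma)$ and $Y(\Gamma)$, respectively. Both have
kernel $\bH_0(\curl,\D)$. The two spaces are dual to each other under a
pairing that satisfies
\begin{equation}\label{eq:green}
 \dual{\gamma_\top\bv}{\gamma_\times\bu}
 =\int_\D(\bv\cdot\curl\bu-\bu\cdot\curl\bv)\dd\x,
 \qquad\bu,\bv\in\bH(\curl,\D).
\end{equation}
Transposes of operators with values in $Y(\Gamma)$ are taken in this
pairing, so they act on $X(\Gamma)$.

A current $\bj\in X(\Gamma)$ has three Cartesian components
$\iota_\ell\bj\in H^{-1/2}(\Gamma)$, which form its intrinsic injection
\cite[Section~2.1]{BCSch02}, and a divergence
$\div_\Gamma\bj\in H^{-1/2}(\Gamma)$. For all $\psi\in H^1(\D)$,
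\begin{equation}\label{eq:components}
 \dual{\iota_\ell\bj}{\gamma\psi}=\dual{\gamma_\top(\psi\mathbf e_\ell)}{\bj},
 \qquad
 \dual{\div_\Gamma\bj}{\gamma\psi}=-\dual{\gamma_\top\nabla\psi}{\bj}.
\end{equation}
The first identity is the definition of $\iota_\ell$. The second is the
definition of $\div_\Gamma$ when $\psi\in H^2(\D)$, and it extends to
$H^1(\D)$ by density.

\subsection{Domain Transformations}\label{sec:geometry}

Fix a bounded Lipschitz domain $\hD\subset\IR^3$ with connected boundary
$\hG$. We impose the geometric assumption of \cite{Hen26}.

\begin{assumption}\label{ass:geometry}
The set $\frakT\subset W^{1,\infty}(\hD;\IR^3)$ is compact. Every
$\br\in\frakT$ is \emph{admissible}: it is a bi-Lipschitz map of $\hD$ onto
a bounded Lipschitz domain $\D_\br$, and
$\operatorname{ess\,inf}\det D\br>0$.
\end{assumption}

We write $\Gamma_\br\coloneqq\partial\D_\br$, $\hX\coloneqq X(\hG)$,
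$\hY\coloneqq Y(\hG)$, and
$\frakT_\delta\coloneqq\bigcup_{\bs\in\frakT}B(\bs,\delta)$.

Since $\hD$ is a Lipschitz domain, $\Lip(\br)\leq C\norm{\br}_W$ for all
$\br\in W$. Hence $\inf_{\x\neq\y}|\br(\x)-\br(\y)|/|\x-\y|$ is a
continuous function of $\br\in W$. It is positive on the compact set
$\frakT$, so
\begin{equation}\label{eq:bilip}
 \Lip(\bs)+\Lip(\bs^{-1})\leq C,\qquad\bs\in\frakT.
\end{equation}

We use two standard facts on Lipschitz maps. First, composition with a
bi-Lipschitz map between open sets is an isomorphism of the $H^1$ spaces.
It obeys the chain rule, and its norm is controlled by the bi-Lipschitz
constants \cite[Theorem~2.2.2]{Zie89}. Second, Whitney's linear operator
$\mathsf E_S$ extends bounded Lipschitz functions from any nonempty set
$S\subset\IR^3$ to $\IR^3$. For the norm $\sup|f|+\Lip(f)$, it is bounded
independently of $S$ \cite[Chapter~VI, Theorem~3]{Ste70}. We apply it to
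the real and imaginary parts of each component.

\subsection{Surface Piola Transformations}\label{sec:piola}

Let $\br$ be admissible. By \cite[Lemma~2.2]{JSZ17}, the pullback
$\sT_\br\bu\coloneqq(D\br)^{\mathsf T}(\bu\circ\br)$ is an isomorphism from
$\bH(\curl,\D_\br)$ onto $\bH(\curl,\hD)$. It maps $\bH_0(\curl,\D_\br)$
onto $\bH_0(\curl,\hD)$, and
$\curl\sT_\br\bu=\det(D\br)(D\br)^{-1}((\curl\bu)\circ\br)$.
Passing to the quotients by $\bH_0(\curl)$ gives isomorphisms
$\sP_\br:X(\Gamma_\br)\to\hX$ and $\sQ_\br:Y(\Gamma_\br)\to\hY$,
characterized by
\begin{equation}\label{eq:piola}
 \sP_\br\gamma_\times\bu=\gamma_\times\sT_\br\bu,\qquad
 \sQ_\br\gamma_\top\bu=\gamma_\top\sT_\br\bu.
\end{equation}
These are the surface Piola transformations of \cite{Hen26}. We have
\[
 \sT_\br\bv\cdot\curl\sT_\br\bu=\det(D\br)\,(\bv\cdot\curl\bu)\circ\br.
\]
Thus \eqref{eq:green} and a change of variables give
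$\dual{\sQ_\br\bm\eta}{\sP_\br\bj}=\dual{\bm\eta}{\bj}$ for all
$\bm\eta\in Y(\Gamma_\br)$ and $\bj\in X(\Gamma_\br)$, that is,
\begin{equation}\label{eq:piola-dual}
 \sP_\br^{-1}=\sQ_\br'.
\end{equation}

\section{Transport of the Newton Potential to the Reference Domain}
\label{sec:newton}

This section contains the analytic part of the proof. We treat complex
wavenumbers in Subsection~\ref{sec:damped} and pass to real ones in
Subsection~\ref{sec:undamped}.

For $k\in\IC$, let $\sG^{(k)}$ be convolution with $G^{(k)}$. It maps
compactly supported elements of $H^{-1}(\IR^3)$ continuously into
$H^1_{\rm loc}(\IR^3)$ \cite[Theorem~6.1]{McL00}. If $\Im k>0$, the Fourier
transform shows that it is the inverse of
$-\Delta-k^2:H^1(\IR^3)\to H^{-1}(\IR^3)$.

For a real bi-Lipschitz map $\br$ of $\hD$ into $\IR^3$, define
$\tau_\br:H^1_{\rm loc}(\IR^3)\to H$ by $\tau_\br u\coloneqq u\circ\br$.
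The \emph{transported Newton potential} is
\[
 \hN^{(k)}_\br\coloneqq\tau_\br\,\sG^{(k)}\tau_\br'\in\LL(H',H).
\]
For $f\in L^2(\hD)$, the distribution $\tau_\br'f$ is the function
$(f/|\det D\br|)\circ\br^{-1}$, extended by zero. Therefore
\begin{equation}\label{eq:kernel}
 (\hN^{(k)}_\br f)(\x)=\int_{\hD}G^{(k)}\bigl(\br(\x)-\br(\y)\bigr)f(\y)\dd\y.
\end{equation}
The kernel is $O(|\x-\y|^{-1})$, so it lies in $L^2(\hD\times\hD)$. It
determines the operator, because $L^2(\hD)$ is dense in $H'$.

\subsection{Complex Wavenumbers}\label{sec:damped}

\begin{lemma}\label{lem:damped}
Under Assumption~\ref{ass:geometry}, there is $\delta_0>0$ with the
following property. Let $\bs\in\frakT$, $\Im k\geq1$, and
$\theta\coloneqq\Im k/|k|$. Then all real $\br\in B(\bs,2\delta_0\theta)$
are bi-Lipschitz, and $\br\mapsto\hN^{(k)}_\br$ extends from these real
points to a holomorphic map $B(\bs,2\delta_0\theta)\to\LL(H',H)$ bounded by
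$C/\theta$.
\end{lemma}

\begin{proof}
For $\br\in B(\bs,2\delta_0\theta)$, define maps on $\IR^3$ by
\[
 \bg_\br\coloneqq\mathsf E_{\D_\bs}\bigl((\br-\bs)\circ\bs^{-1}\bigr),
 \qquad\Phi_\br\coloneqq\mathrm{Id}+\bg_\br.
\]
Then $\Phi_\br\circ\bs=\br$, the map $\bg_\br$ is linear in $\br-\bs$, and
$\Lip(\bg_\br)\leq C\norm{\br-\bs}_W\leq2C\delta_0\theta$ by
\eqref{eq:bilip}. Take $\delta_0$ so small that $\Lip(\bg_\br)\leq1/2$. By
the Neumann series, the coefficients
\[
 J_\br\coloneqq\det D\Phi_\br,\qquad
 M_\br\coloneqq J_\br(D\Phi_\br)^{-1}(D\Phi_\br)^{-\mathsf T}
\]
are holomorphic in $\br$ with values in $L^\infty$, and they differ from
$1$ and $I$ by at most $C\delta_0\theta$. Decrease $\delta_0$, independently
of $\bs$ and $k$, so that these differences are at most $\theta/2$. Define
$\sL_\br:H^1(\IR^3)\to H^{-1}(\IR^3)$ by
\[
 \dual{\sL_\br u}{v}\coloneqq
 \int_{\IR^3}\bigl(M_\br\nabla u\cdot\nabla v-k^2J_\br uv\bigr)\dd\x.
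\]
In particular, $\sL_\bs=-\Delta-k^2$. With
$\norm{u}_k^2\coloneqq\norm{\nabla u}_{L^2}^2+|k|^2\norm{u}_{L^2}^2$, we have
\[
 -\Im\Bigl(\frac{\overline k}{|k|}\dual{\sL_\bs u}{\overline u}\Bigr)
 =\theta\norm{u}_k^2,\qquad
 \bigl|\dual{(\sL_\br-\sL_\bs)u}{\overline u}\bigr|
 \leq\frac\theta2\norm{u}_k^2.
\]
Since $|k|\geq1$, it follows that
$|\dual{\sL_\br u}{\overline u}|\geq\frac\theta2\norm{u}_{H^1}^2$. By the
Lax--Milgram lemma, $\sL_\br$ is invertible and
$\norm{\sL_\br^{-1}}\leq2/\theta$. Hence
$\br\mapsto\tau_\bs\sL_\br^{-1}\tau_\bs'$ is holomorphic, and it is bounded
by $C/\theta$ in view of \eqref{eq:bilip}.

Now let $\br$ be real. As $\Lip(\bg_\br)\leq1/2$, the map $\Phi_\br$ is a
bi-Lipschitz bijection of $\IR^3$ with $J_\br>0$. In particular,
$\br=\Phi_\br\circ\bs$ is bi-Lipschitz. For $\sU u\coloneqq u\circ\Phi_\br$,
a change of variables gives $\sU'\sL_\br\sU=\sL_\bs$. Also
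$\tau_\bs\sU=\tau_\br$. Therefore
\[
 \tau_\bs\sL_\br^{-1}\tau_\bs'
 =\tau_\bs\sU\sL_\bs^{-1}\sU'\tau_\bs'
 =\tau_\br\sG^{(k)}\tau_\br'=\hN^{(k)}_\br.\qedhere
\]
\end{proof}

\subsection{Real Wavenumbers}\label{sec:undamped}

We turn \eqref{eq:key} into an identity of operators. For $\br\in W$, let
$\mathsf m_\ell\in\LL(H,H)$ be multiplication by $r_\ell$, so that
$\norm{\mathsf m_\ell}\leq\norm{\br}_W$. For $\sigma>0$, define linear maps
of the Banach space $\LL(H',H)$ into itself by
\[
 \ad_\ell T\coloneqq\mathsf m_\ell T-T\mathsf m_\ell',\qquad
 \mathcal K_\br\coloneqq\sum_{\ell=1}^3\ad_\ell^2,\qquad
 \mathcal C_{\sigma,\br}\coloneqq
 \sum_{n=0}^\infty\frac{\sigma^{2n}}{(2n)!}\,\mathcal K_\br^n.
\]

\begin{lemma}\label{lem:cosh}
The map $\br\mapsto\mathcal C_{\sigma,\br}$ is holomorphic on $W$, and
$\norm{\mathcal C_{\sigma,\br}}\leq e^{4\sigma\norm{\br}_W}$. If $\br$ is
real and bi-Lipschitz, then for all $\kappa>0$,
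\begin{equation}\label{eq:key-operator}
 \hN^{(\kappa)}_\br
 =2\,\mathcal C_{\sigma,\br}\,\hN^{(\kappa+\imath\sigma)}_\br
 -\hN^{(\kappa+2\imath\sigma)}_\br.
\end{equation}
\end{lemma}

\begin{proof}
The map $\mathcal K_\br$ is quadratic in $\br$, and
$\norm{\mathcal K_\br}\leq12\norm{\br}_W^2\leq(4\norm{\br}_W)^2$. The series
thus converges uniformly on bounded subsets of $W$, which proves the first
assertion.

Let $\br$ be real, and let $T\in\LL(H',H)$ act on $L^2(\hD)$ through a
kernel $t\in L^2(\hD\times\hD)$. On $L^2(\hD)$, the transpose
$\mathsf m_\ell'$ is again multiplication by $r_\ell$. Hence $\ad_\ell T$
has kernel $(r_\ell(\x)-r_\ell(\y))\,t(\x,\y)$, and $\mathcal K_\br^nT$ has
kernel $|\br(\x)-\br(\y)|^{2n}\,t(\x,\y)$. The Taylor series of $\cosh$
converges uniformly on bounded sets, so $\mathcal C_{\sigma,\br}T$ has kernel
$\cosh(\sigma|\br(\x)-\br(\y)|)\,t(\x,\y)$. By \eqref{eq:key} and
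\eqref{eq:kernel}, both sides of \eqref{eq:key-operator} have the same
kernel.
\end{proof}

\begin{proposition}\label{prop:newton}
Let Assumption~\ref{ass:geometry} hold, and let $\delta_0$ be as in
Lemma~\ref{lem:damped}. For every $\kappa>0$, the map
$\br\mapsto\hN^{(\kappa)}_\br$ extends holomorphically from the real points
of $\frakT_{\delta_0}$ to all of $\frakT_{\delta_0}$, and
\begin{equation}\label{eq:newton-bound}
 \sup_{\br\in\frakT_\delta}\norm{\hN^{(\kappa)}_\br}_{\LL(H',H)}
 \leq C(1+\kappa)e^{C\kappa\delta},\qquad0<\delta\leq\delta_0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\bs\in\frakT$ and $0<\delta\leq\delta_0$, and choose
$\sigma\coloneqq1+\kappa\delta/\delta_0$. Both $k=\kappa+\imath\sigma$ and
$k=\kappa+2\imath\sigma$ satisfy $\Im k\geq1$ and
\[
 \frac1\theta=\frac{|k|}{\Im k}\leq1+\frac\kappa\sigma
 \leq\min\Bigl\{1+\kappa,\ \frac{2\delta_0}{\delta}\Bigr\}.
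\]
By Lemma~\ref{lem:damped}, the two potentials on the right of
\eqref{eq:key-operator} extend holomorphically to $B(\bs,\delta)$, with
norms at most $C(1+\kappa)$. By Lemma~\ref{lem:cosh}, the right-hand side of
\eqref{eq:key-operator} is then a holomorphic extension of
$\hN^{(\kappa)}_\br$ to $B(\bs,\delta)$. Its norm is at most
$C(1+\kappa)e^{C\sigma}$, which has the form required in
\eqref{eq:newton-bound}.

It remains to check that the extensions to two such balls agree on their
intersection $\mathcal U$. This set is open, convex, and invariant under
conjugation. Given $\br\in\mathcal U$, the set of $z\in\IC$ with
$\Re\br+z\Im\br\in\mathcal U$ is therefore open and convex, and it contains
$\pm\imath$ and $0$. The two extensions agree for real $z$ in this set. By
the identity theorem in one variable, they agree at $z=\imath$, that is, at
$\br$.
\end{proof}

\section{Shape Holomorphy}\label{sec:main}

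In Subsection~\ref{sec:efie}, we express the transported EFIE operator
through $\hN^{(\kappa)}_\br$. The main theorem follows in
Subsection~\ref{sec:theorem}.

\subsection{The Electric Field Integral Equation on Lipschitz Surfaces}
\label{sec:efie}

Let $\br$ be admissible and $\kappa>0$. Regard $\gamma$ as the trace from
$H^1_{\rm loc}(\IR^3)$ to $H^{1/2}(\Gamma_\br)$. The single layer operator on
$\Gamma_\br$ is $\mathsf V=\gamma\,\sG^{(\kappa)}\gamma'$; see \cite{Cos88}
or \cite[Chapter~6]{McL00}. The EFIE operator
$\mathsf A^{(\kappa)}_{\Gamma_\br}:X(\Gamma_\br)\to Y(\Gamma_\br)$ is defined
by the usual bilinear form \cite[Section~4.2]{BCSch02},
\begin{equation}\label{eq:efie}
 \dual{\mathsf A^{(\kappa)}_{\Gamma_\br}\bj}{\bv}
 =\imath\kappa\sum_{\ell=1}^3\dual{\iota_\ell\bv}{\mathsf V\iota_\ell\bj}
 +\frac1{\imath\kappa}
 \dual{\div_{\Gamma_\br}\bv}{\mathsf V\div_{\Gamma_\br}\bj}.
\end{equation}
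As in \cite{Hen26}, the transported operator is
\[
 \hA^{(\kappa)}_\br\coloneqq
 \sQ_\br\mathsf A^{(\kappa)}_{\Gamma_\br}\sP_\br^{-1}\in\LL(\hX,\hY).
\]

For any $\br\in W$ and $\phi\in H$, we have
\begin{equation}\label{eq:product}
 \curl(\phi\nabla r_\ell)=\nabla\phi\times\nabla r_\ell\in L^2(\hD;\IC^3).
\end{equation}
This is the Leibniz rule when $\phi$ is smooth, and it follows by density in
general. We may thus define operators in $\LL(H,\hY)$ by
\[
 \hF_{0,\br}\phi\coloneqq\gamma_\top\nabla\phi,\qquad
 \hF_{\ell,\br}\phi\coloneqq\gamma_\top(\phi\nabla r_\ell),\quad\ell=1,2,3.
\]
The first does not depend on $\br$. The others are linear in $\br$, and
$\norm{\hF_{\ell,\br}}\leq C\norm{\br}_W$ by \eqref{eq:product}.

\begin{lemma}\label{lem:factorization}
Set $c_0\coloneqq1/(\imath\kappa)$ and $c_1=c_2=c_3\coloneqq\imath\kappa$.
For every admissible $\br$,
\begin{equation}\label{eq:factorization}
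 \hA^{(\kappa)}_\br
 =\sum_{\ell=0}^3c_\ell\,\hF_{\ell,\br}\,\hN^{(\kappa)}_\br\,\hF_{\ell,\br}'.
\end{equation}
\end{lemma}

\begin{proof}
Define $\sF_\ell:H^1_{\rm loc}(\IR^3)\to Y(\Gamma_\br)$ by
$\sF_0\psi\coloneqq\gamma_\top\nabla\psi$ and
$\sF_\ell\psi\coloneqq\gamma_\top(\psi\mathbf e_\ell)$ for $\ell=1,2,3$.
The identities \eqref{eq:components} say that
$\gamma'\iota_\ell=\sF_\ell'$ and $\gamma'\div_{\Gamma_\br}=-\sF_0'$.
Inserting $\mathsf V=\gamma\,\sG^{(\kappa)}\gamma'$ into \eqref{eq:efie}
gives
\[
 \mathsf A^{(\kappa)}_{\Gamma_\br}
 =\sum_{\ell=0}^3c_\ell\,\sF_\ell\,\sG^{(\kappa)}\sF_\ell'.
\]
The chain rule gives $\sT_\br\nabla\psi=\nabla(\tau_\br\psi)$, and by
definition $\sT_\br(\psi\mathbf e_\ell)=(\tau_\br\psi)\nabla r_\ell$. Hence
$\sQ_\br\sF_\ell=\hF_{\ell,\br}\tau_\br$ for $\ell=0,\dots,3$, by
\eqref{eq:piola}. With \eqref{eq:piola-dual}, we conclude that
\[
 \hA^{(\kappa)}_\br
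 =\sum_{\ell=0}^3c_\ell\,(\sQ_\br\sF_\ell)\,\sG^{(\kappa)}(\sQ_\br\sF_\ell)'
 =\sum_{\ell=0}^3c_\ell\,\hF_{\ell,\br}\,
 \tau_\br\sG^{(\kappa)}\tau_\br'\,\hF_{\ell,\br}'.\qedhere
\]
\end{proof}

\subsection{Shape Holomorphy of the EFIE}\label{sec:theorem}

\begin{theorem}\label{thm:main}
Let $\frakT$ satisfy Assumption~\ref{ass:geometry}. There are
$\delta_0,C_0>0$, depending only on $\hD$ and $\frakT$, such that for every
$\kappa>0$ the map
\[
 \frakT\to\LL(\hX,\hY):\br\mapsto\hA^{(\kappa)}_\br
\]
has a bounded holomorphic extension to $\frakT_{\delta_0}$. The extension
equals the transported EFIE operator at every admissible
$\br\in\frakT_{\delta_0}$, and for $0<\delta\leq\delta_0$,
\begin{equation}\label{eq:main-bound}
 \sup_{\br\in\frakT_\delta}\norm{\hA^{(\kappa)}_\br}_{\LL(\hX,\hY)}
 \leq C_0(\kappa+\kappa^{-1})(1+\kappa)\,e^{C_0\kappa\delta}.
\end{equation}
In particular, let $\kappa_0>0$, and set $C_1\coloneqq C_0\max\{1,\kappa_0^{-1}\}$
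and $C_2\coloneqq\pi C_0/4$. Then the estimate of \cite{Hen26},
\begin{equation}\label{eq:source-bound}
 \sup_{\br\in\frakT_\delta}\norm{\hA^{(\kappa)}_\br}_{\LL(\hX,\hY)}
 \leq C_1(1+\kappa)^2
 e^{\frac{4\delta}{\pi R}\left(\kappa\delta_0C_2+2\log(1+\kappa)\right)},
\end{equation}
holds for all $\kappa\geq\kappa_0$, $0<R<\delta_0$, and
$0<\delta<\min\{R,\delta_0-R\}$.
\end{theorem}

\begin{proof}
For $\br\in\frakT_{\delta_0}$, define $\hA^{(\kappa)}_\br$ by the right-hand
side of \eqref{eq:factorization}, with $\hN^{(\kappa)}_\br$ from
Proposition~\ref{prop:newton}. By Lemma~\ref{lem:factorization}, this is the
transported EFIE operator whenever $\br$ is admissible. The factors
$\hF_{\ell,\br}$ and $\hF_{\ell,\br}'$ are independent of $\kappa$, constant
or linear in $\br$, and bounded on $\frakT_{\delta_0}$. Holomorphy and
\eqref{eq:main-bound} therefore follow from Proposition~\ref{prop:newton}.

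Finally, $\kappa+\kappa^{-1}\leq\max\{1,\kappa_0^{-1}\}(1+\kappa)$ for
$\kappa\geq\kappa_0$. Since $R<\delta_0$, the exponent in
\eqref{eq:source-bound} is at least
$C_0\kappa\delta\,\delta_0/R\geq C_0\kappa\delta$. Thus
\eqref{eq:main-bound} implies \eqref{eq:source-bound}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

All the dependence on the wavenumber comes from the choice of $\sigma$ in
Proposition~\ref{prop:newton} and from the coefficients $c_\ell$.
Coercivity on a ball of radius $\delta$ calls for damping of order
$1+\kappa\delta$, and removing that damping costs $e^{C\sigma}$. The
coercivity constant and the $c_\ell$ each contribute one power of $\kappa$.

The theorem in \cite{Hen26} assumes in addition that the maps in $\frakT$
extend to bi-Lipschitz bijections of a hold-all domain, equal to the
identity near its boundary. Lemma~\ref{lem:damped} avoids this because it
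extends only the small increment $(\br-\bs)\circ\bs^{-1}$, and never $\bs$
itself. Theorem~\ref{thm:main} therefore also covers deformations that have
no such extension, such as a map from an unknotted solid torus onto a
knotted one.

\section*{Declaration on the use of generative AI}
The proof and the text were produced by an AI model, Claude (Anthropic).

\begin{thebibliography}{99}

\bibitem{BH86}
A.~Bamberger and T.~Ha Duong, \emph{Formulation variationnelle espace-temps
pour le calcul par potentiel retard\'e de la diffraction d'une onde
acoustique (I)}, Math. Methods Appl. Sci., 8 (1986), pp.~405--435.

\bibitem{BCSch02}
A.~Buffa, M.~Costabel, and C.~Schwab, \emph{Boundary element methods for
Maxwell's equations on non-smooth domains}, Numer. Math., 92 (2002),
pp.~679--710.

\bibitem{BCS02}
A.~Buffa, M.~Costabel, and D.~Sheen, \emph{On traces for
$\mathbf H(\mathbf{curl},\Omega)$ in Lipschitz domains}, J. Math. Anal.
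Appl., 276 (2002), pp.~845--867.

\bibitem{Cal65}
A.~P. Calder\'on, \emph{Commutators of singular integral operators}, Proc.
Natl. Acad. Sci. USA, 53 (1965), pp.~1092--1099.

\bibitem{CCS15}
A.~Chkifa, A.~Cohen, and C.~Schwab, \emph{Breaking the curse of
dimensionality in sparse polynomial approximation of parametric PDEs},
J. Math. Pures Appl., 103 (2015), pp.~400--428.

\bibitem{Cos88}
M.~Costabel, \emph{Boundary integral operators on Lipschitz domains:
Elementary results}, SIAM J. Math. Anal., 19 (1988), pp.~613--626.

\bibitem{DH24}
J.~D\"olz and F.~Henr\'iquez, \emph{Parametric shape holomorphy of boundary
integral operators with applications}, SIAM J. Math. Anal., 56 (2024).

\bibitem{EJ26}
P.~Escapil-Inchausp\'e and C.~Jerez-Hanckes, \emph{Shape holomorphy and
sparse approximation of the Maxwell electric field integral operator},
arXiv:2609.00466, 2026.

\bibitem{HenC11}
F.~Henr\'iquez, \emph{Shape holomorphy of the Helmholtz Calder\'on projector
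and the Maxwell EFIE on $\mathscr C^{1,1}$ surfaces and screens},
arXiv:2610.14888, 2026.

\bibitem{Hen26}
F.~Henr\'iquez, \emph{Shape holomorphy of the Maxwell electric field
integral equation on Lipschitz surfaces}, arXiv:2611.41650, 2026.

\bibitem{HDP26}
F.~Henr\'iquez, J.~D\"olz, and J.~Pinto, \emph{Shape holomorphy of the
Calder\'on projector on Lipschitz surfaces: Frequency-explicit bounds for
the Helmholtz operator}, arXiv:2611.12659, 2026.

\bibitem{HS21}
F.~Henr\'iquez and C.~Schwab, \emph{Shape holomorphy of the Calder\'on
projector for the Laplacian in $\mathbb R^2$}, Integral Equations Operator
Theory, 93 (2021), Paper No.~43.

\bibitem{JSZ17}
C.~Jerez-Hanckes, C.~Schwab, and J.~Zech, \emph{Electromagnetic wave
scattering by random surfaces: Shape holomorphy}, Math. Models Methods Appl.
Sci., 27 (2017), pp.~2229--2259.

\bibitem{McL00}
W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations},
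Cambridge University Press, 2000.

\bibitem{Ste70}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, 1970.

\bibitem{Zie89}
W.~P. Ziemer, \emph{Weakly Differentiable Functions}, Springer, 1989.

\end{thebibliography}

\end{document}
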